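\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{{\cal P}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathit{cost}}

\title{Approximating the Recoloring Distance to a Perfect Phylogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A character is convex on a tree if each of its states occupies a connected subtree. A perfect phylogeny is a tree on which all the given characters are convex. Moran and Snir measured the distance of a character from convexity on a given tree by the number of color changes it needs, and they approximated this distance.

In phylogenetic reconstruction, however, the tree is unknown. We study the recoloring distance minimized over all trees: given $m$ characters with $r$ states on $n$ species, change as few entries as possible so that a perfect phylogeny exists. For every fixed $r$ we present an $O(\log^{3/2}n)$-approximation algorithm with running time $(nm)^{O(\log n)}$. We also obtain the same bound on the number of changes in polynomial time, when each character is allowed $O(\log n)$ blocks.
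\end{abstract}

\section{Introduction}

The data from which an evolutionary tree is built usually form a matrix. Its rows are {\em species} and its columns are {\em characters}. Each character assigns one of $r$ states, or {\em colors}, to every species; for DNA, $r=4$. If no state ever arises twice, then the species, living or ancestral, that share a state form a connected part of the tree. Such a character is {\em convex}, and a tree on which all the characters are convex is a {\em perfect phylogeny}. Deciding whether a perfect phylogeny exists is NP-complete \cite{BFW92,Steel92}, but takes polynomial time for every fixed $r$ \cite{Gus91,AF94,KW97}.

Real matrices rarely admit a perfect phylogeny, so one needs a measure of how far they are from doing so. One may count the extra mutations on the tree \cite{FL03,ABMS12}, or the largest number of components of a single state \cite{GGPSW96}. Moran and Snir \cite{MS08} proposed the {\em recoloring distance}, which counts the exceptional entries. They showed that it is NP-hard to compute for one character on a given tree, and in \cite{MS07} they approximated it within a factor of 2 on strings and 3 on trees. Bar-Yehuda, Feldman and Rawitz \cite{BFR08} improved the latter ratio to $2+\varepsilon$.

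These algorithms evaluate a tree that is already known. The corresponding reconstruction problem asks for the tree with the smallest total recoloring distance. For two states and a known root, this is the {\em minimum-flip} problem of Chen, Eulenstein, Fern\'andez-Baca and Sanderson \cite{CEFS06}. They proved it NP-hard, and gave a parameterized algorithm and approximations for special cases. Adding $nm+1$ all-zero rows fixes the root, so our problem is NP-hard for every $r\ge2$. For $r\geq3$ we know of no earlier algorithm whose ratio is smaller than a polynomial in the size of the input.

Two restrictions are necessary. If $r$ is unbounded, or if entries may be missing (even for $r=2$), then it is NP-hard to decide whether the optimum is zero \cite{BFW92,Steel92}, and so no finite ratio can be achieved efficiently. See \cite{BBNT11} for missing entries in the rooted case. Even for fixed $r$, incompatibility is not a local property: van Iersel, Jones and Kelk \cite{IJK19} constructed arbitrarily large incompatible sets of 8-state characters whose proper subsets are all compatible. Hence it is not enough to destroy small forbidden configurations, as the local ratio steps of \cite{MS07} do.

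In this work we show that these two restrictions suffice for a polylogarithmic approximation. For every fixed $r$ we give a randomized algorithm that finds a perfect phylogeny after changing $O(\log^{3/2}n)$ times the optimal number of entries (Theorem~\ref{thm:main}). Its running time is $(nm)^{O(\log n)}$, which is quasi-polynomial. A variant runs in polynomial time with the same bound on the changes, but leaves $O(\log n)$ monochromatic components in each character (Theorem~\ref{thm:poly}). We do not know how to obtain both exact convexity and polynomial time.

The exact algorithms \cite{AF94,KW97} use the fact that an edge on which a character changes its state splits the species according to the states of that character. We apply this fact to a character with few errors, and repair the resulting split by a minimum cut computation. If no such character gives a balanced split, we use the separator algorithm of Arora, Rao and Vazirani \cite{ARV09}. Recursion on balanced cuts goes back to Leighton and Rao \cite{LR99}, and trying all guesses in a recursion of logarithmic depth is also a known device \cite{CP05}. The main difficulty is that an imprecise split creates new errors, which make the later splits less precise. A constant factor lost at each level would give a polynomial ratio. We show that the errors of each character grow by only a constant factor over the entire recursion.

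Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:sub} defines the subproblems and the way they are split. Section~\ref{sec:alg} presents and analyzes the main algorithm, and Section~\ref{sec:poly} gives its polynomial time variant. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The input is a set $X$ of $n\ge2$ species and $m$ characters $C_c:X\to\{1,\ldots,r\}$, $c=1,\ldots,m$. The number $r\geq2$ is fixed, and the constants in $O(\cdot)$ depend only on $r$. An {\em entry} is a pair $(c,x)$, and its color is $C_c(x)$.

A {\em phylogeny} is a tree of maximum degree at most three whose leaves are the species. A {\em block} of a vertex coloring is a maximal connected monochromatic set. A coloring is {\em convex} if each color has at most one block, and a partial coloring is convex if it extends to a convex coloring. Let $\cost(T,C_c)$ be the least number of leaves that must be uncolored to make $C_c$ convex on $T$, and let
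$$\OPT=\min_T\sum_{c=1}^m \cost(T,C_c).$$
Allowing larger degrees, or species at internal vertices, does not lower this value: move each species to a new leaf and refine the vertices of large degree. Thus $\OPT$ is the least number of entries that must be changed to obtain a perfect phylogeny.

Our algorithms {\em erase} entries, and an entry that has not been erased is {\em live}. A {\em cut} $Z=(Z_1,Z_2)$ is a partition of the species into two sides. For a color $a$ of character $c$, let
$$w_Z(c,a)=\min_{i=1,2}\big|\{x\in Z_i: (c,x)\mbox{ is live and }C_c(x)=a\}\big|.$$
The color {\em crosses} $Z$ if $w_Z(c,a)>0$. A cut is {\em clean} if at most one color of each character crosses it. Every edge of a phylogeny defines a cut.

\begin{observation}\label{obs:clean}
If the cuts of all the edges of a phylogeny $T$ are clean, then the live entries of each character form a convex partial coloring of $T$.
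\end{observation}
\begin{proof}
The {\em carrier} of a color is the minimal subtree that contains its live entries. A partial coloring is convex iff the carriers are pairwise disjoint (see \cite{MS07}). Suppose that two carriers share a vertex $v$. A leaf can lie only in the carrier of its own color, so $v$ is internal. Each carrier then uses two of the at most three edges at $v$. Hence the carriers share an edge, and both colors cross its cut.
\end{proof}

We use the following result on balanced separators.

\begin{theorem}[\cite{ARV09}]\label{thm:arv}
There are a constant $\varepsilon_0>0$ and a randomized polynomial time algorithm with the following property. Given a graph with $N$ vertices and nonnegative edge weights, it returns a cut with at least $\varepsilon_0N$ vertices on each side. With probability at least $1/2$, the weight of this cut is $O(\sqrt{\log N})$ times the least weight of a cut with at least $N/4$ vertices on each side.
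\end{theorem}

We repeat this algorithm polynomially many times and keep the lightest cut. With high probability it then succeeds in all the calls that we make, and we assume this from now on. We fix the constants
$$K=64r^24^r,\qquad \beta=\min\Big\{\frac1{8r},\frac{\varepsilon_0}2\Big\},\qquad u_0=\max\Big\{6,\frac4{\varepsilon_0}\Big\}.$$

\section{Subproblems and Splits}\label{sec:sub}

A {\em subproblem} is a triplet $I=(Y,\cP,L)$. Here $Y\subseteq X$ is the set of {\em free} species, $\cP$ is a partition of $X\setminus Y$ into sets called {\em ports}, and $L$ is the set of live entries. A port stands for a part of the tree that is built elsewhere. The {\em units} of $I$ are the ports and the free species. A cut of $I$ is a cut that divides no unit. We always write $u=|Y|$.

A {\em solution} of $I$ is a tree of maximum degree at most three whose leaves are the units, together with a set of entries whose erasure makes the cuts of all its edges clean. The {\em initial} subproblem has $Y=X$, no ports, and all entries live. By Observation~\ref{obs:clean}, a solution of it that erases $k$ entries gives a phylogeny of total cost at most $k$.

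A color of a character is {\em spread} in $I$ if it has live entries in at least two units. A character is {\em active} if at least two of its colors are spread. Only spread colors can cross a cut of $I$, so inactive characters need no erasures.

A {\em split} of $I$ is a pair $(Z,d)$, where $Z$ is a cut of $I$ and $d$ selects a {\em protected} color $d(c)$ for every active character $c$. To apply the split, take every unprotected color of every active character, and erase its live entries on a side of $Z$ where it has the fewest. This makes $Z$ clean, at a cost of
$$\cost(Z,d)=\sum_{c\text{ active}}\ \sum_{a\neq d(c)}w_Z(c,a).$$
The split has two {\em children}, $I_1$ and $I_2$. The units of $I_i$ are the units of $I$ that lie in $Z_i$, and one new port $Z_{3-i}$. Both children inherit the remaining live entries.

Solutions of the children are {\em glued} as follows. Delete the leaves of the two new ports, join their neighbors by an edge, and take all the erasures made so far. Each edge of the new tree has the same cut as an edge of one of the two old trees, and further erasures keep a clean cut clean. So the result is a solution of $I$.

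A {\em run} is a binary tree of subproblems, obtained from the initial one by repeated splits, possibly with additional erasures between them.

\begin{lemma}\label{lem:count}
In a run, a character that is active in a subproblem is active in all its ancestors. At each depth, a character is active in at most $r-1$ subproblems.
\end{lemma}
\begin{proof}
Let $k(I)$ be the number of spread colors of the character in $I$. A color that is spread in a child is spread in its parent, so $k(I_i)\le k(I)$. This proves the first claim.

Only a color that still crosses $Z$ can be spread in both children, so $k(I_1)+k(I_2)\le k(I)+1$. Put $k'=\max\{k-1,0\}$. The two inequalities give $k'(I_1)+k'(I_2)\le k'(I)$. Hence the sum of $k'$ at each depth is at most $r-1$, and every subproblem in which the character is active contributes at least one.
\end{proof}

\section{An $O(\log^{3/2}n)$-Approximation Algorithm}\label{sec:alg}

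The algorithm tries a list of {\em candidate} splits and solves their children recursively. Each candidate starts from a tentative cut $Q$ and an integer $t\geq0$, which is a guess for the number of species that $Q$ puts on the wrong side. The protected colors are chosen by the following rule.

\begin{quote}
{\bf Protection rule.} If $w_Q(c,a)>2t$ for some color $a$, then $d(c)$ is a color that maximizes $w_Q(c,a)$. Otherwise $d(c)$ is a most frequent color of $C_c$ on $Y$, where erased entries are counted too.
\end{quote}

We try every assignment of the ports to the two sides of $Q$. The ports assigned to side $i$ are kept together, as a single vertex $s_i$, which may be empty. For each assignment there are two types of candidates.

\medskip\noindent
{\bf Type 1.} Choose a character $p$, a set of colors $\Gamma$, and integers $0\le t\le n$ and $0\le V\le nm$. A free species $y$ is put in $Q_1$ iff $C_p(y)\in\Gamma$. Let $d$ be given by the protection rule. If $t=0$, let $Z=Q$. Otherwise, among the cuts that agree with $Q$ on the ports, let $Z$ minimize
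\begin{equation}\label{eq:obj}
\cost(Z,d)+\frac{V+1/2}{t}\,\Delta(Z,Q),
\end{equation}
where $\Delta(Z,Q)$ is the number of free species on which $Z$ and $Q$ differ.

This is a minimum $s_1$--$s_2$ cut problem on the vertex set $Y\cup\{s_1,s_2\}$, with one extra vertex for each unprotected color of each active character. The extra vertex is joined to each $v\in Y\cup\{s_1,s_2\}$ by an edge whose capacity is the number of live entries of the color in $v$. Each $y\in Y\cap Q_i$ is joined to $s_i$ with capacity $(V+1/2)/t$. (Such a trade-off between the weight of a cut and the size of a side is used in \cite{HKPS05}.)

\medskip\noindent
{\bf Type 2.} Put all the free species in $Q_1$, set $t=u$, and let $d$ be given by the protection rule. Build a weighted graph on $Y\cup\{s_1,s_2\}$ as follows. For each unprotected color of each active character, let $n_v$ be the number of its live entries in $v$. If these are not all zero, add $n_vn_{v'}/\sum_z n_z$ to the weight of each pair $\{v,v'\}$. A color with $a_1$ and $a_2$ entries on the two sides of a cut contributes $a_1a_2/(a_1+a_2)$ to its weight. Hence the weight of every cut $Z$ is between $\cost(Z,d)/2$ and $\cost(Z,d)$. Let $Z$ be the cut returned by Theorem~\ref{thm:arv}. Note that $s_1$ and $s_2$ may lie on the same side of it.

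\medskip
A candidate is discarded if one of its sides has fewer than $\beta u$ free species. For $u>u_0$, a candidate of Type 2 is never discarded, since $\varepsilon_0(u+2)-2\ge\beta u$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
PHYLOGENY-APPROX$(Y,\cP,L)$:
\begin{enumerate}
\item For every character $c$: if at least $u/K$ of the entries $(c,y)$, $y\in Y$, are already erased, then erase the rest of them.
\item If $u\le u_0$, return an optimal solution, found by exhaustive search. Else:
\item For every candidate $(Z,d)$, apply the split, solve both children recursively, and glue the solutions. Return the result that was obtained with the fewest erasures.
\end{enumerate}
\end{minipage}}
\end{center}

An entry that is erased in several branches is counted once for each of them, which only overestimates the cost. Below, a subproblem is considered after Step 1 has been applied to it.

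\subsection{Comparing a subproblem with an optimal tree}

Fix an optimal phylogeny $T^*$. For each $c$, fix a convex coloring $C^*_c$ of all the vertices of $T^*$ that differs from $C_c$ on $e_c$ leaves, where $\sum_c e_c=\OPT$. The {\em region} of a color $a$ of $c$ is the set of vertices that $C^*_c$ colors by $a$. It is a subtree, or it is empty.

A {\em reference} for a subproblem consists of the following.
\begin{itemize}
\item A vertex $\pi(U)$ of $T^*$ for each unit $U$, where $\pi(y)=y$ for $y\in Y$.
\item A status for each color of each active character. The color is either {\em regional}, or {\em attached} to one particular port.
\end{itemize}
A live entry of a regional color is {\em well placed} if it lies in a unit $U$ such that $\pi(U)$ is in the region of the color. A live entry of an attached color is well placed if it lies in the port to which the color is attached. Let $\delta_c$ be the number of live entries of $c$ that are not well placed. In the initial subproblem all colors are regional, and $\delta_c=e_c$. References are used only in the analysis.

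\begin{lemma}\label{lem:base}
A subproblem with a reference has a solution that erases at most $\sum_{c\text{ active}}\delta_c$ entries.
\end{lemma}
\begin{proof}
Erase the entries of active characters that are not well placed. Attach each unit $U$ to $\pi(U)$ as a new leaf. Replace each vertex of degree above three by a tree of degree-three vertices that inherit its colors, and repeatedly delete leaves that are not units.

An attached color now lies in one unit and crosses no edge. If a regional color crosses an edge, then the edge is on a path between two units that hang from its region. So every endpoint of the edge that is not a unit lies in this region. Every edge has such an endpoint, and the regions of a character are disjoint. Hence all the cuts are clean.
\end{proof}

An edge $e$ of $T^*$ defines a cut $S$ of the subproblem: a unit $U$ is put on the side of $e$ that contains $\pi(U)$. Let $q$ be an endpoint of $e$, and let $a\neq C^*_c(q)$. The region of $a$ lies on one side of $e$. Therefore, whether $a$ is regional or attached, all its well placed entries lie on one side of $S$. It follows that
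\begin{equation}\label{eq:edge}
\sum_{a\neq C^*_c(q)}w_S(c,a)\le\delta_c .
\end{equation}

An edge of $T^*$ is {\em balanced} if each of its sides contains at least $u/(4r)$ free species. A character $c$ is {\em steady} if $C_c^*$ gives the same color to the two endpoints of each balanced edge. It is {\em early} if $u\ge Ke_c$, and {\em late} otherwise. These notions depend on the subproblem. Since $u$ decreases along a run, a character that is early in a subproblem is early in all its ancestors.

\begin{lemma}\label{lem:steady}
Let $c$ be early and steady. Then $C^*_c$ gives a single color to the endpoints of all the balanced edges, and this is the unique most frequent color of $C_c$ on $Y$.
\end{lemma}
\begin{proof}
An edge that joins two regions of $c$ has fewer than $u/(4r)$ free species on one of its sides. Direct it away from that side. Contracting the regions gives a directed tree, and we let $R$ be a sink of this tree. Then $T^*\setminus R$ has at most $r-1$ components, each with fewer than $u/(4r)$ free species. An edge with an endpoint outside $R$ has a side inside one of these components, so it is not balanced. Moreover, $R$ contains more than $3u/4$ free species, and $C_c$ differs from $C^*_c$ on at most $e_c<u/4$ of them.
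\end{proof}

\subsection{A cheap candidate}

We write $\rho_c=\max\{e_c,\delta_c\}$.

\begin{lemma}\label{lem:cand}
Consider a subproblem with $u>u_0$, and a reference in which $\delta_c\le4^re_c$ for every early active character. There are a balanced edge of $T^*$, with cut $S$ and an endpoint $q$, and a candidate $(Z,d)$ that is not discarded, such that:
\begin{enumerate}
\item[(i)] $\cost(Z,d)=O(\sqrt{\log n})\sum_{c\text{ active}}\rho_c$.
\item[(ii)] Ports that lie on the same side of $S$ lie on the same side of $Z$.
\item[(iii)] If $c$ is early and active and $d(c)\ne C^*_c(q)$, then $Z$ agrees with $S$ on the ports, $\Delta(Z,S)\le3\rho_c$, and $w_Z(c,a)\le7\rho_c$ for every $a\neq d(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases below we choose a balanced edge, with cut $S$ and an arbitrary endpoint $q$. We also choose a pair $(Q,t)$ such that $Q$ agrees with $S$ on the ports and $\Delta(Q,S)\le t$. This choice of sides for the ports gives (ii).

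We first derive the consequences of the protection rule. Let $b_c=C_c^*(q)$, and call an active character $c$ {\em mistaken} if $d(c)\neq b_c$. For every color we have $|w_Q(c,a)-w_S(c,a)|\le t$. So by (\ref{eq:edge}),
\begin{equation}\label{eq:wq}
w_Q(c,a)\le\delta_c+t\qquad\mbox{for all }a\ne b_c.
\end{equation}
This has two consequences.
\begin{itemize}
\item[(a)] {\em If $c$ is early and steady and $\delta_c\le t$, then $c$ is not mistaken.} By (\ref{eq:wq}), no color other than $b_c$ exceeds the threshold $2t$. By Lemma~\ref{lem:steady}, $b_c$ is the most frequent color on $Y$. So both branches of the rule choose $b_c$.
\item[(b)] {\em If $c$ is mistaken, then $w_S(c,b_c)\le\delta_c+3t$.} The rule gives either $w_Q(c,b_c)\le2t$, or $w_Q(c,b_c)\le w_Q(c,d(c))\le\delta_c+t$. Passing from $Q$ to $S$ adds at most $t$.
\end{itemize}
By (\ref{eq:edge}) and (b), a character contributes at most $2\delta_c+3t$ to $\cost(S,d)$ if it is mistaken, and at most $\delta_c$ otherwise.

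\medskip\noindent
{\bf Case 1:} Some early active character is not steady.\\
Among these characters, let $p$ have the smallest $e_p$, and set $t=e_p$. Take a balanced edge whose endpoints have different colors in $C^*_p$. Every region of $p$ lies on one side of this edge. Let $\Gamma$ be the set of colors whose regions lie on side 1. The Type 1 cut $Q$ defined by $p$ and $\Gamma$ agrees with $S$ on each free species $y$ with $C_p(y)=C^*_p(y)$. Hence $\Delta(Q,S)\le t$.

We claim that every mistaken character has $t\le\rho_c$. If $c$ is late, then $t\le u/K<e_c$. If $c$ is early and $t>\rho_c$, then $e_c<e_p$, so $c$ is steady by the choice of $p$. Also $\delta_c<t$, so $c$ is not mistaken by (a). This proves the claim. Consequently $\cost(S,d)\le5\sum_{c\text{ active}}\rho_c$.

Take the candidate with $V=\cost(S,d)$. If $t=0$, then $Z=Q=S$. Otherwise the value of (\ref{eq:obj}) at $S$, and hence at $Z$, is at most $2V+1/2$. Since costs are integers, $\cost(Z,d)\le2V$. Also $\Delta(Z,Q)\le2t$. In either case (i) holds and $\Delta(Z,S)\le3t$. Each side of $Z$ has at least $u/(4r)-3u/K\ge\beta u$ free species, so the candidate is not discarded.

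Finally, let $c$ be mistaken. Then $\Delta(Z,S)\le3t\le3\rho_c$. By (\ref{eq:edge}) and (b), each color of $c$ has $w_S(c,a)\le\delta_c+3t$. Hence $w_Z(c,a)\le\delta_c+6t\le7\rho_c$, which proves (iii).

\medskip\noindent
{\bf Case 2:} Every early active character is steady.\\
Since $T^*$ has maximum degree at most three, it has an edge with at least $u/3$ free species on each side. Take this edge and the Type 2 candidate, for which $t=u$. An early active character has $\delta_c\le4^ru/K\le t$, so by (a) it is not mistaken, and (iii) holds vacuously. A mistaken character is therefore late, and has $t=u<Ke_c$. Hence $\cost(S,d)=O(\sum_{c\text{ active}}\rho_c)$.

The cut $S$ has at least $u/3\ge(u+2)/4$ vertices of the Type 2 graph on each side. Theorem~\ref{thm:arv} now gives (i).
\end{proof}

\subsection{The errors do not accumulate}

\begin{lemma}\label{lem:run}
Let $\kappa=4^r+K/\beta$. There is a run that follows Steps 1 and 2 of the algorithm and applies one candidate in each execution of Step 3, such that the following holds. Every subproblem has a reference in which $\delta_c\le\kappa e_c$ for all active characters, and every split costs $O(\sqrt{\log n})\sum_{c\text{ active}}e_c$.
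\end{lemma}
\begin{proof}
Let $g_c$ be the number of regional colors of $c$. We construct the run from the root down, and maintain the following invariant for every active character:
\begin{equation}\label{eq:inv}
\delta_c\le4^{\,r-g_c}e_c\quad\mbox{in the initial subproblem, and whenever $c$ is early in the parent.}
\end{equation}
Initially $g_c=r$ and $\delta_c=e_c$, so (\ref{eq:inv}) holds. Erasures, including those of Step 1, never increase $\delta_c$.

Let $I$ be a subproblem with $u>u_0$. By (\ref{eq:inv}), Lemma~\ref{lem:cand} applies to it, and we use the resulting $S$, $q$ and $(Z,d)$. In each child the new port is placed at $q$, and the other units keep their places. Let $c$ be active in $I$. We define the status of each color $a$ of $c$ in the children as follows.

\begin{enumerate}
\item {\em $a$ is attached to a port $P$.} In each child, attach it to the port that contains $P$.
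\item {\em $a$ is regional and unprotected.} After the split its live entries lie on one side $Z_j$. It stays regional in $I_j$. In $I_{3-j}$ it is attached to the new port $Z_j$.
\item {\em $a$ is regional and protected, and $a=C^*_c(q)$.} It stays regional in both children. Its entries in the new port are well placed.
\item {\em $a$ is regional and protected, and $a\ne C^*_c(q)$.} Its well placed entries lie on one side $S_i$ of $S$. By (ii), the ports in $S_i$ lie on one side $Z_j$ of $Z$. If $c$ is early, then by (iii) we may take $j=i$, and we do so. The color stays regional in $I_j$, and in $I_{3-j}$ it is attached to the new port $Z_j$.
\end{enumerate}

In the first three situations, a well placed entry that is not erased remains well placed in both children. In the fourth, the only entries that may cease to be well placed are the well placed entries of $a$ in $Z_{3-j}$. Let $h$ be their number, and put $h=0$ if the fourth situation does not occur for $c$. By the choice of $j$, these entries belong to free species, so $h\le u$. In each child, $\delta_c$ grows by at most $h$, and $g_c$ does not grow.

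\medskip\noindent
{\bf Early characters.} Let $c$ be early in $I$. If $h=0$, then (\ref{eq:inv}) is preserved. Suppose that $h>0$, and let $i=j=1$ without loss of generality. By (iii), $h\le3\rho_c$. So in each child the new value of $\delta_c$ is at most $4\rho_c\le4\cdot4^{r-g_c}e_c$. It remains to show that $g_c$ decreases in both children. In $I_2$ this is clear, since $a$ becomes attached.

For $I_1$ we find another color that becomes attached. Note that $\rho_c\le4^ru/K=u/(64r^2)$. Since $h>0$, character $c$ has a live entry in $Y$. By Step 1, fewer than $u/K$ of its entries in $Y$ are erased. The side $S_2$ has at least $u/(4r)$ free species, and at most $3\rho_c$ of them lie in $Z_1$. Hence, before the split, the number of well placed entries of $c$ in $Y\cap S_2\cap Z_2$ is at least
$$\frac u{4r}-3\rho_c-\frac uK-\delta_c\ \ge\ \frac u{4r}-\frac{5u}{64r^2}\ \ge\ \frac u{8r}.$$
These entries have regional colors, because an attached color has no well placed entry in $Y$. None of them has color $a$, because they lie in $S_2$. So some regional color $a'\neq a$ has at least $u/(8r^2)>7\rho_c$ live entries in $Z_2$. By (iii), $w_Z(c,a')\le7\rho_c$, so $a'$ has strictly fewer live entries in $Z_1$ than in $Z_2$. The split therefore leaves $a'$ in $Z_2$, and $a'$ becomes attached in $I_1$. This proves (\ref{eq:inv}).

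\medskip\noindent
{\bf Late characters.} Follow a path of the run on which $c$ is active, and consider the first subproblem in which $c$ is late. There $\delta_c\le4^re_c$ by (\ref{eq:inv}), and $u<Ke_c$. Each further split adds at most the current value of $u$ to $\delta_c$, and multiplies $u$ by at most $1-\beta$. So $\delta_c$ never exceeds $4^re_c+Ke_c/\beta=\kappa e_c$.

\medskip
Thus $\rho_c\le\kappa e_c$ for all active characters throughout the run. The bound on the cost of the splits follows from Lemma~\ref{lem:cand}(i).
\end{proof}

\subsection{Correctness and complexity}

Each split multiplies $u$ by at most $1-\beta$, so the depth of the recursion is at most some $H=O(\log n)$. The algorithm returns a solution of the initial subproblem, since gluing preserves solutions. It keeps the best candidate in every subproblem, so by induction its cost is at most the cost of the run of Lemma~\ref{lem:run}. We now bound the latter.

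By Lemmas~\ref{lem:base} and~\ref{lem:run}, each execution of Step 2 and each split in this run costs $O(\sqrt{\log n})\sum_{c\text{ active}}e_c$. By Lemma~\ref{lem:count}, their total cost is at most
$$(H+1)(r-1)\cdot O(\sqrt{\log n})\sum_ce_c=O(\log^{3/2}n)\cdot\OPT .$$

It remains to account for Step 1. Suppose that it erases entries of $c$ in a subproblem with free species $Y$. Then at least $u/K$ entries $(c,y)$, $y\in Y$, were erased in the ancestors of this subproblem. They were erased by splits, since an earlier application of Step 1 to $c$ would have left no live entry in $Y$. We charge $K$ to each of them, which pays for the at most $u$ new erasures. The subproblems in which a given species $y$ is free form a path of the run, and on this path Step 1 erases entries of $c$ at most once. So each entry is charged at most once, and Step 1 costs at most $K$ times the cost of the splits.

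A subproblem has at most $H$ ports. It therefore has $2^H\cdot O(n^2m^2)$ candidates, which is a polynomial number, and each is computed in polynomial time. Hence the algorithm visits $(nm)^{O(\log n)}$ subproblems.

In Step 2 there are $k\le u_0+H$ units, and hence $k^{O(k)}=n^{O(\log\log n)}$ trees without vertices of degree two. Fix a tree and a character. A smallest set of erasures removes either all or none of the live entries of a given color in a given unit. So it can be found by trying $2^{rk}=n^{O(1)}$ possibilities. We have proved the following.

\begin{theorem}\label{thm:main}
For every fixed $r$, algorithm PHYLOGENY-APPROX runs in time $(nm)^{O(\log n)}$. With high probability it returns a phylogeny $T$ such that
$$\sum_{c=1}^m\cost(T,C_c)=O(\log^{3/2}n)\cdot\OPT.$$
\end{theorem}

\section{Polynomial Time with Few Blocks}\label{sec:poly}

The algorithm tries many candidates because a cheap split may force expensive ones later. If a character may have several blocks, then the two sides of a split need not be coordinated, and we can simply take the cheapest candidate.

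\begin{theorem}\label{thm:poly}
For every fixed $r$ there is a randomized polynomial time algorithm that returns a phylogeny and colorings $C'_1,\ldots,C'_m$ of its vertices, each with $O(\log n)$ blocks. With high probability, these colorings differ from the input in $O(\log^{3/2}n)\cdot\OPT$ entries.
\end{theorem}
\begin{proof}
We omit Step 1 and create no ports: the child $I_i$ consists only of the species in $Z_i$ and their live entries. If $u\le u_0$, we solve the subproblem optimally and root the tree by subdividing an edge, unless it is a single leaf. Otherwise we apply only a candidate of least cost, and join the roots of the two resulting trees to a new root. There are $O(n)$ subproblems, each with polynomially many candidates, so the running time is polynomial.

The proofs of Lemmas~\ref{lem:count}--\ref{lem:cand} use neither Step 1 nor the fact that the units cover all of $X$. Every subproblem has a reference in which all the colors are regional, and in it $\delta_c\le e_c$. By Lemmas~\ref{lem:base} and~\ref{lem:cand}, each subproblem costs $O(\sqrt{\log n})\sum_{c\text{ active}}e_c$. By Lemma~\ref{lem:count}, the number of erased entries is $O(\log^{3/2}n)\cdot\OPT$.

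Fix a character $c$. On each path of the recursion, stop at the first subproblem in which $u\le u_0$ or $c$ is inactive. On the subtree built for such a subproblem, the live entries of $c$ form a convex partial coloring. Extend it to a convex coloring, which has at most $r$ blocks. By Lemma~\ref{lem:count}, at most $(r-1)(H+1)$ subproblems lie above the stopping points. Hence there are $O(\log n)$ such subtrees, and $O(\log n)$ vertices outside them, which we color arbitrarily. The resulting coloring $C'_c$ has $O(\log n)$ blocks and agrees with all the live entries of $c$.
\end{proof}

\section{Discussion and Future Work}\label{sec:conc}

Perfect phylogenies on a fixed number of states can be recognized efficiently. We have shown that the distance to them can be approximated within a polylogarithmic factor in quasi-polynomial time, with no assumption on the number or the location of the errors. Several questions remain open.
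\begin{itemize}
\item Can the ratio of Theorem~\ref{thm:main} be achieved in polynomial time? The main obstacle is the guess of the character $p$ in Lemma~\ref{lem:cand}, which is repeated at each of the $O(\log n)$ levels.
\item Is there a constant ratio for every fixed $r$? We lose $O(\sqrt{\log n})$ in the separator algorithm, and $O(\log n)$ because the same error may be paid for at every level. A loss of the second kind has been avoided in fitting distances by tree metrics \cite{CDKPT21}.
\item Our constants are exponential in $r$. How must the ratio depend on $r$?
\item Arbitrary weights on the entries can encode missing data, and so they admit no approximation. Does Theorem~\ref{thm:main} extend to the case where the weight of an entry is the product of a species weight and a character weight?
\end{itemize}

\end{document}
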